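\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Dsg}{\mathbf{D}_{\rm sg}}

\begin{document}
\title[Vanishing degrees in the singularity category]{A short proof of a non-vanishing result on the singularity category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the degrees in which a virtually $d$-periodic object has no self-extensions in the singularity category form a union of residue classes modulo $d$. This gives a one-paragraph proof of the non-vanishing theorem of Chen, Li, Zhang and Zhao, with no use of the Horseshoe Lemma or of syzygies beyond the $d$-th. The same argument yields their result on Hom groups of finite length, and a theorem of Avramov and Veliche on the residue field of a local ring.
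\end{abstract}

\maketitle

\section{Introduction}

The singularity category \cite{Buc, Orl} of a ring is obtained from its bounded derived category by annihilating the perfect complexes. In this quotient, taking a syzygy becomes an invertible operation, namely the inverse of the suspension $\Sigma$.

Chen, Li, Zhang and Zhao \cite{CLZZ} call a module $M$ of infinite projective dimension \emph{virtually $d$-periodic} if its $d$-th syzygy can be built from $M$ and projective modules by extensions and direct summands. Their main result \cite[Theorem~2.8]{CLZZ} says that there is then a nonzero morphism $M\rightarrow \Sigma^{nd}(M)$ in the singularity category for every integer $n$. They deduce that a nonzero singularity category of a left artinian ring never has a silting subcategory; see also the survey \cite[Subsection~4.3]{CW}. Infinite projective dimension alone does not force the non-vanishing, as the presilting modules of Xi and Zhang \cite{XZ} show.

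We give a simpler proof of this theorem in its full generality; see Theorem~\ref{thm}. The original proof, the only earlier one known to us, is already short and has two stages. The first shows, by induction and the Horseshoe Lemma, that $M$ is virtually $(nd)$-periodic for all $n\geq 1$. The second uses this to pass from degree $0$ to the degrees $\pm nd$. Our observation is that the first stage is unnecessary. The hypothesis, just as it is given, carries vanishing in \emph{any} degree $i$ to the degrees $i+d$ and $i-d$. So the set of vanishing degrees is $d$-periodic, and it does not contain $0$. Remark~\ref{rem:compare} says which ideas are taken from \cite{CLZZ}.

Section~3, which is not needed for Theorem~\ref{thm}, contains two applications of the same argument. The first extends \cite[Lemma~4.1(3)]{CLZZ} on Hom groups of finite length; see Corollary~\ref{cor:length}. The second is the non-vanishing of the stable cohomology of the residue field of a non-regular local ring, due to Avramov and Veliche \cite[Theorem~6.5]{AV}; see Corollary~\ref{cor:AV}. That result is quoted in \cite{CLZZ} as an analogue, and we find that the two theorems have a common proof.

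Subcategories are full and closed under isomorphisms. Results of \cite{CLZZ} are numbered as in the arXiv version. The basic facts on triangulated categories that we use are in \cite{Hap, Nee}.

\section{The vanishing degrees}

Throughout, $\mathcal{A}$ is an abelian category with enough projectives, and $\mathcal{P}$ is its subcategory of projective objects. Given an object $M$, we write $\Omega^d(M)$ for the $d$-th syzygy in a projective resolution of $M$; any resolution will do below. We write $\langle M\rangle$ for the closure of $\{M\}\cup\mathcal{P}$ in $\mathcal{A}$ under extensions and direct summands.

\begin{defn}[{\cite[Definition~2.1]{CLZZ}}]
For $d\geq 1$, a \emph{virtually $d$-periodic} object is an object $M$ of infinite projective dimension with $\Omega^d(M)\in\langle M\rangle$.
\end{defn}

The \emph{singularity category} is the Verdier quotient $\Dsg(\mathcal{A})=\mathbf{D}^b(\mathcal{A})/\mathbf{K}^b(\mathcal{P})$. Objects of $\mathcal{A}$ are regarded as complexes in degree zero. By construction, projective objects become zero in $\Dsg(\mathcal{A})$, and short exact sequences become exact triangles. In this section, $\Hom$ without a subscript is taken in $\Dsg(\mathcal{A})$.

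We need two standard facts, both of which are also used in \cite{CLZZ}; compare \cite{Buc}. Proofs are included for completeness.

\begin{lem}\label{lem:standard}
The following statements hold for any object $M$ of $\mathcal{A}$.
\begin{enumerate}
\item $\Omega^d(M)\simeq \Sigma^{-d}(M)$ in $\Dsg(\mathcal{A})$ for each $d\geq 1$.
\item If $M$ has infinite projective dimension, then $\Hom(M,M)\neq 0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) An exact sequence $0\rightarrow \Omega(X)\rightarrow P\rightarrow X\rightarrow 0$ with $P$ projective gives an exact triangle with zero middle term, so $\Omega(X)\simeq\Sigma^{-1}(X)$. Apply this $d$ times.

(2) If $M$ is zero in $\Dsg(\mathcal{A})$, then it is a direct summand in $\mathbf{D}^b(\mathcal{A})$ of a bounded complex $P$ of projective objects. Choose $m\geq 1$ with $P^{-m}=0$. For every $N\in\mathcal{A}$, the group ${\rm Ext}^m_\mathcal{A}(M,N)$ is a direct summand of $\Hom_{\mathbf{K}^b(\mathcal{A})}(P,\Sigma^m(N))=0$. So $M$ has finite projective dimension.
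\end{proof}

The last assertion below is \cite[Theorem~2.8]{CLZZ}.

\begin{thm}\label{thm}
If $M\in\mathcal{A}$ is virtually $d$-periodic, then
$$V=\{i\in\mathbb{Z}\;|\; \Hom(M,\Sigma^i(M))=0\}$$
is a union of nonzero residue classes modulo $d$. In particular, $\Hom(M,\Sigma^{nd}(M))\neq 0$ for all $n\in\mathbb{Z}$.
\end{thm}

\begin{proof}
Let $i\in V$. The objects $X\in\mathcal{A}$ satisfying
$$\Hom(X,\Sigma^i(M))=0=\Hom(M,\Sigma^i(X))$$
include $M$ and the projective objects. They are closed under direct summands and, by the long exact Hom sequences, under extensions. So they include $\Omega^d(M)$, which is isomorphic to $\Sigma^{-d}(M)$ in $\Dsg(\mathcal{A})$. For this object, the two equalities read $i+d\in V$ and $i-d\in V$. Thus $V$ is a union of residue classes modulo $d$, and $0\notin V$ by Lemma~\ref{lem:standard}(2).
\end{proof}

\begin{rem}\label{rem:compare}
The idea of spreading the vanishing of a Hom functor from $M$ to $\langle M\rangle$, and then evaluating at $\Omega^d(M)$, is taken from the proof of \cite[Theorem~2.8]{CLZZ}. There it is used in two dual arguments by contradiction, which settle the degrees $d$ and $-d$. The degrees $\pm nd$ with $n\geq 2$ depend on \cite[Lemma~2.2]{CLZZ}, which states that $\Omega^{nd}(M)\in\langle M\rangle$. That lemma is proved by induction from the inclusion $\Omega^d(\langle M\rangle)\subseteq\langle\Omega^d(M)\rangle$. The inclusion is a third closure argument, for which one must know how syzygies behave under extensions, direct summands and a change of resolution.

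Letting the degree $i$ vary removes that lemma and everything behind it. It also gives the periodicity of $V$ outside $d\mathbb{Z}$.
\end{rem}

\section{Two applications}

Since the proof above constructs no resolutions, it can be repeated in any triangulated category. Moreover, ``zero'' can be replaced by any property of modules that passes to submodules, quotients and extensions, that is, by membership in a Serre subcategory.

Let $R$ be a commutative ring and $\mathcal{T}$ an $R$-linear triangulated category. For $M\in\mathcal{T}$, let $[M]$ be the closure of $\{0,M\}$ under direct summands and extensions. Here, $Y$ is an extension of $Z$ by $X$ if there is an exact triangle $X\rightarrow Y\rightarrow Z\rightarrow\Sigma(X)$.

\begin{prop}\label{prop:general}
Suppose that $\Sigma^{-d}(M)\in[M]$ for some $d\geq 1$, and let $\mathcal{C}$ be a Serre subcategory of the category of $R$-modules. Then whether $\Hom_\mathcal{T}(M,\Sigma^i(M))$ lies in $\mathcal{C}$ depends only on $i$ modulo $d$.
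\end{prop}

\begin{proof}
Suppose that $\Hom_\mathcal{T}(M,\Sigma^i(M))\in\mathcal{C}$. The objects $X$ for which both $\Hom_\mathcal{T}(X,\Sigma^i(M))$ and $\Hom_\mathcal{T}(M,\Sigma^i(X))$ lie in $\mathcal{C}$ include $0$ and $M$, and are closed under direct summands and extensions. Taking $X=\Sigma^{-d}(M)$, we obtain $\Hom_\mathcal{T}(M,\Sigma^{i\pm d}(M))\in\mathcal{C}$.
\end{proof}

\subsection{Hom groups of finite length}

For degrees divisible by $d$, the next statement is \cite[Lemma~4.1(3)]{CLZZ}, on which the trichotomy in \cite[Proposition~4.3]{CLZZ} is based.

\begin{cor}\label{cor:length}
Suppose that $\mathcal{A}$ is $R$-linear and that $M\in\mathcal{A}$ is virtually $d$-periodic. Then whether the $R$-module $\Hom_{\Dsg(\mathcal{A})}(M,\Sigma^i(M))$ has finite length depends only on $i$ modulo $d$.
\end{cor}

\begin{proof}
The functor $\mathcal{A}\rightarrow\Dsg(\mathcal{A})$ sends $\langle M\rangle$ into $[M]$. Hence $\Sigma^{-d}(M)\in[M]$ by Lemma~\ref{lem:standard}(1). Apply Proposition~\ref{prop:general} with $\mathcal{C}$ the modules of finite length.
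\end{proof}

\subsection{The residue field of a local ring}

Now let $R$ be a commutative noetherian local ring with maximal ideal $\mathfrak{m}$ and residue field $k$. Write $\Dsg(R)$ for the singularity category of the category of finitely generated $R$-modules.

The following lemma combines two known techniques. One is the use of the Artin--Rees Lemma to replace a complex with homology of finite length by a complex with terms of finite length; compare \cite[1.15]{Kel}. The other is the use of Koszul complexes to produce direct summands in $\Dsg(R)$; compare \cite[Proposition~A.2]{KMV}.

\begin{lem}\label{lem:k}
In $\Dsg(R)$, the object $\Sigma^{-1}(k)$ is a direct summand of a module of finite length. In particular, $\Sigma^{-1}(k)\in[k]$.
\end{lem}

\begin{proof}
Let $K$ be the Koszul complex on a finite generating set of $\mathfrak{m}$, graded homologically. Its homology has finite length, and $H_0(K)=k$. Since $\bigoplus_j K_j$ is noetherian, $K$ has a maximal acyclic subcomplex $C$. The complex $L=K/C$ has no nonzero acyclic subcomplex, because the preimage of one would be acyclic and larger than $C$. Moreover, $L$ is quasi-isomorphic to $K$, and so is zero in $\Dsg(R)$.

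We show by descending induction that each $L_j$ has finite length, starting from $L_j=0$ for large $j$. If $L_{j+1}$ has finite length, then so does the module $Z_j\subseteq L_j$ of cycles, since $H_j(L)$ does. By the Artin--Rees Lemma, $U=\mathfrak{m}^tL_j$ satisfies $U\cap Z_j=0$ for large $t$. Then $0\rightarrow U\rightarrow\partial(U)\rightarrow 0$ is an acyclic subcomplex of $L$. So $U=0$, and $L_j$ has finite length.

The surjection $p\colon L_0\rightarrow H_0(L)\simeq k$ is a composite of chain maps $L_0\rightarrow L\rightarrow k$, and hence is zero in $\Dsg(R)$. Therefore the exact triangle
$$\Sigma^{-1}(k)\longrightarrow {\rm Ker}\,p\longrightarrow L_0\stackrel{p}\longrightarrow k$$
splits, and $\Sigma^{-1}(k)$ is a direct summand of ${\rm Ker}\,p$. This module has finite length, and a composition series shows that it lies in $[k]$.
\end{proof}

We recover the non-vanishing statement of \cite[Theorem~6.5]{AV}, in the form in which it is quoted in the proof of \cite[Proposition~3.8]{CLZZ}.

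\begin{cor}[Avramov--Veliche]\label{cor:AV}
If $R$ is not regular, then $\Hom_{\Dsg(R)}(k,\Sigma^n(k))\neq 0$ for all $n\in\mathbb{Z}$.
\end{cor}

\begin{proof}
By the Auslander--Buchsbaum--Serre Theorem, $R$ is regular if and only if $k$ has finite projective dimension; see \cite[Theorem~2.2.7]{BH}. So Lemma~\ref{lem:standard}(2) gives the case $n=0$. By Lemma~\ref{lem:k}, Proposition~\ref{prop:general} applies with $d=1$ and $\mathcal{C}=0$, and gives all other $n$.
\end{proof}

\end{document}
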